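\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bch}{\bar{\mathcal H}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}[1]{\|#1\|_{\mathrm{CC}}}

\title{Sharp Gaussian bounds for the signature of fBm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global upper and lower Gaussian bounds, with the optimal constant in the exponent, for the density of the signature of a fractional Brownian motion with parameter $H>1/4$. The bounds match up to polynomial factors in step two, and we show that this fails in every higher step. The two controlling distances in the Varadhan estimate coincide, and they satisfy the triangle inequality if and only if $H\le 1/2$.
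\end{abstract}

\tableofcontents

\section{Introduction}

\noindent{\bf Background and motivation.} Let $B$ be an $m$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$. Let $\G$ be a Carnot group of step $N\ge2$ and homogeneous dimension $\nu$, and let $W_1,\dots,W_m$ be left invariant vector fields forming an orthonormal basis of its first layer. We consider the rough differential equation
\begin{equation}\label{sde}
dX_t=\sum_{i=1}^m W_i(X_t)\,dB^i_t,\qquad X_0=\mathbf 1 .
\end{equation}
On the free Carnot group $\G_N(\R^m)$, the solution is the signature of $B$ of order $N$.

Baudoin, Feng and Ouyang \cite{BFO} proved that $X_t$ has a smooth positive density $p_t$ and that
\begin{equation}\label{old}
p_t(g)\le \frac{C}{t^{H\nu}}\exp\Big(-\frac{\cc{g}^2}{Ct^{2H}}\Big),
\end{equation}
where $\cc{\cdot}$ is the Carnot--Carath\'eodory norm. (The power of $t$ is printed as $\nu/2$ in the arXiv version; scaling gives $H\nu$.) Their lower bound $p_t(g)\ge ct^{-H\nu}$ covers the region $\cc g\le t^H$. For the density $p^\eps$ of the solution driven by $\eps B$, at time one, they obtained
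\begin{equation}\label{oldvar}
-\tfrac12 d_R(g)^2\le\liminf_{\eps\downarrow0}\eps^2\log p^\eps(g)\le \limsup_{\eps\downarrow0}\eps^2\log p^\eps(g)\le-\tfrac12d(g)^2 .
\end{equation}
Here $d(g)$ is the infimum of the Cameron--Martin norms of the controls that steer $\mathbf 1$ to $g$, and $d_R(g)$ is the same infimum over controls at which the endpoint map is a submersion. They showed that $d$ and $d_R$ are comparable to $\cc\cdot$. They left open whether $d=d_R$, whether $d$ is continuous, and whether it satisfies the triangle inequality.

For uniformly hypoelliptic equations with bounded coefficients, \eqref{oldvar} is due to Baudoin, Ouyang and Zhang \cite{BOZ}. Geng, Ouyang and Tindel \cite{GOT} proved the sharp near-diagonal lower bound in that setting, and Geng and Wang \cite{GW} proved near-diagonal upper bounds for joint densities. Gaussian lower bounds for some elliptic equations appear in \cite{BKT}. To our knowledge, no global Gaussian lower bound was available for \eqref{sde} when $H\neq1/2$, and the optimal constant in \eqref{old} had not been identified.

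\bigskip
\noindent{\bf Main results.} Throughout the paper we set
\[
\beta=\min(1,2-2H),\qquad \theta=\beta/N .
\]
The following statements hold for every $H\in(1/4,1)$.
\begin{itemize}
\item[(i)] For all $t>0$ and $g\in\G$, with $D=d(g)/t^H$,
\[
\frac1{t^{H\nu}}e^{-\frac12D^2-C(1+D)^{2-\theta}}\le p_t(g)\le \frac1{t^{H\nu}}e^{-\frac12D^2+C(1+D)^{2-\theta}} .
\]
In particular, \eqref{old} has a global lower counterpart (Theorem \ref{th:main}).
\item[(ii)] We have $d_R=d$, and $\eps^2\log p^\eps(g)=-\frac12d(g)^2+O(\eps^\theta)$ locally uniformly in $g$ (Theorem \ref{th:var}).
\item[(iii)] The function $d$ is locally H\"older continuous. The map $(g,g')\mapsto d(g^{-1}g')$ is a distance if and only if $H\le1/2$ (Proposition \ref{prop:holder} and Theorem \ref{th:metric}).
\item[(iv)] If $N=2$, the error in (i) is only a polynomial factor:
\[
\frac{(2+D)^{-C}}{t^{H\nu}}e^{-\frac12D^2}\le p_t(g)\le\frac{(2+D)^{C}}{t^{H\nu}}e^{-\frac12D^2}.
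\]
On $\G_N(\R^m)$ with $N\ge3$ and $m\ge2$ this is false. Indeed $d(\exp(De_1))=D$, while for large $D$
\[
p_1(\exp(De_1))\le \exp\big(-\tfrac12D^2-cD^{2/(3-2H)}\big)
\]
(Theorems \ref{th:two} and \ref{th:three}).
\end{itemize}

We add some comments on these results.

\begin{remark}
For Brownian motion, two-sided Gaussian bounds go back to Kusuoka and Stroock \cite{KS}, and the sharp constant to L\'eandre \cite{Le} and Varopoulos \cite{Va}. Sikora \cite{Si} proved an upper bound with a polynomial factor. Precise two-sided bounds are known on particular groups of step two, for example in \cite{El,LMZ}. These works use the semigroup or explicit formulas, neither of which is available when $H\ne1/2$.
\end{remark}

\begin{remark}
By {\rm(iv)}, an error of power type in {\rm(i)} is unavoidable on free groups of step $N\ge3$, and no exponent $\theta$ larger than $4(1-H)/(3-2H)$ is admissible. So the linear decay of $\theta$ as $H\uparrow1$ is of the right order. We do not determine the best value of $\theta$.
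\end{remark}

\begin{remark}
The identity $d=d_R$ and the triangle inequality come from properties of the Cameron--Martin norm alone. They therefore hold for general hypoelliptic equations, where they turn the two inequalities of \cite{BOZ} into a limit (Corollary \ref{cor:general}).
\end{remark}

\begin{remark}
Two devices that we use are classical for diffusions \cite{Le,BL}: making a control regular by adding a small loop, and bounding a density from below with a finite-dimensional family of Cameron--Martin shifts. The use of Borell's inequality for rough paths follows \cite{FO}. The main new ingredients are the concatenation inequality of Proposition \ref{prop:concat}, the cost estimate of Lemma \ref{lem:insert}, and the moment bound of Lemma \ref{lem:det}.
\end{remark}

Section 2 fixes notation and recalls standard facts. Section 3 studies the controlling distance. The upper and lower bounds are proved in Sections 4 and 5. Section 6 contains the Varadhan estimate and the analysis of the error term.

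\section{Preliminaries}

Unless stated otherwise, the positive constants $c$ and $C$ depend only on $H$ and $\G$, and may change from line to line.

\subsection{Cameron--Martin space}
We refer to \cite{Nu,Bo} for this material. For a step function $f:[0,1]\to\R^m$, put $\cE(f)=\E(\int_0^1f\cdot dB)^2$. The Cameron--Martin space $\bch$ consists of the continuous paths $h$ starting at $0$ for which
\begin{equation}\label{dual}
\|h\|=\sup\Big\{\int_0^1f\cdot dh:\ \cE(f)\le1\Big\}
\end{equation}
is finite. Time reversal is an isometry of $\bch$. We write $\langle h,B\rangle$ for the Wiener integral associated with $h\in\bch$. Let
\[
F(t)=\E[B^1_tB^1_1]=\tfrac12\big(1+t^{2H}-(1-t)^{2H}\big),\qquad \mu=dF .
\]
The probability measure $\mu$ is symmetric about $1/2$, and its density is at least $H$. For $v\in\R^m$ the path $Fv$ has norm $|v|$. For every $H$,
\begin{equation}\label{form}
\cE(f)=\int_0^1|f|^2d\mu+H(1-2H)\iint_{0<s<t<1}\frac{|f(t)-f(s)|^2}{(t-s)^{2-2H}}\,ds\,dt,
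\end{equation}
as one checks on indicator functions. We also have the spectral formula $\cE(f)=c\int_\R|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$.

If $H\le1/2$, then \eqref{form} gives $\|h\|\le C\|\dot h\|_{L^2}$. If $H>1/2$, then
\[
\cE(f)=H(2H-1)\iint_{[0,1]^2} f(s)\cdot f(t)|t-s|^{2H-2}ds\,dt .
\]
In this case the spectral formula and the duality between $\dot H^{1/2-H}(\R)$ and $\dot H^{H-1/2}(\R)$ give
\begin{equation}\label{gagliardo}
\|h\|^2=c_H\min_\phi\,[\phi]^2,\qquad [\phi]^2=\iint_{\R^2}\frac{|\phi(t)-\phi(s)|^2}{|t-s|^{2H}}\,ds\,dt .
\end{equation}
The minimum is over the $\phi\in L^{1/(1-H)}(\R;\R^m)$ that agree with $\dot h$ on $[0,1]$. Sobolev's inequality reads $\|\phi\|_{L^{1/(1-H)}}\le C[\phi]$.

In both cases, a path that moves linearly by $v$ during a time interval of length $\tau$, and is otherwise at rest, has norm at most $C|v|/\tau$.

\subsection{Signature and Carnot groups}
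We identify $\G$ with its Lie algebra $\cV_1\oplus\dots\oplus\cV_N=\R^n$, where $\cV_1=\R^m$. The Euclidean norm $|\cdot|$ is chosen so that the layers are orthogonal. The group law $\star$ is polynomial, the identity is $0$, and left and right translations have Jacobian determinant one. Densities are taken with respect to Lebesgue measure. The dilation $\Delta_\lambda$ acts on $\cV_i$ by $\lambda^i$, so that $\det\Delta_\lambda=\lambda^\nu$.

Let $\Psi(h)$ be the value at time one of the solution of \eqref{sde} driven by $h$. It is a linear image of the log-signature of $h$. It is invariant under reparametrization, and
\[
\Psi(h\sqcup k)=\Psi(h)\star\Psi(k),\qquad \Psi(\lambda h)=\Delta_\lambda\Psi(h),
\]
where $\sqcup$ denotes concatenation. Thus
\[
d(u)=\inf\{\|h\|:\Psi(h)=u\},\qquad d(\Delta_\lambda u)=\lambda d(u).
\]
We write $U=\Psi(B)$ and $p=p_1$. Self-similarity gives
\begin{equation}\label{scaling}
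p_t(u)=t^{-H\nu}p(\Delta_{t^{-H}}u),\qquad p^\eps(u)=\eps^{-\nu}p(\Delta_{1/\eps}u).
\end{equation}

We use the following facts from \cite[Chapters 9 and 15]{FV}. Let $\|\mathbf B\|$ be the homogeneous variation norm of the rough path lift of $B$, for a fixed exponent slightly larger than $1/H$. It has a Gaussian tail. There is a set $\Omega_0$ of full measure such that, for $w\in\Omega_0$, $\lambda\in\R$ and $h\in\bch$, dilation and translation of the lift $\mathbf w$ define $\Psi(\lambda w+h)$. This quantity is the limit of the corresponding quantities for polygonal approximations of $w$, it equals $U(w+h)$ when $\lambda=1$, and
\begin{equation}\label{rough}
\cc{\Psi(\lambda w+h)}\le C(|\lambda|\,\|\mathbf w\|+\|h\|).
\end{equation}
The same holds on subintervals of $[0,1]$.

It follows that $U$ lies in the sum of the Wiener chaoses of order at most $N$. It also follows that $\Psi(\lambda w+h)$ is a polynomial of degree at most $N$ in $(\lambda,h)$ when $h$ ranges over a finite-dimensional space. A polynomial of bounded degree that is bounded on $[0,1]$ has a bounded derivative there. Hence
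\begin{equation}\label{lip}
|\Psi(\eps w+h)-\Psi(h)|\le C_R\,\eps\qquad\text{for }\ \|\mathbf w\|\le R,\ \|h\|\le R,\ 0\le\eps\le1 .
\end{equation}

The proof of Chow's theorem \cite[Chapter 3]{ABB} gives the following. For bracket generating vector fields on $\R^n$ and any starting point, there are arbitrarily small polygonal controls with $n$ segments at which the endpoint map, as a function of the segments, is a submersion. Following such a control by its reversal brings us back to the starting point. Let $\mathcal P$ be the space of polygonal paths with vertices at the times $j/2n$, equipped with any norm $|\cdot|$. We can therefore fix $\kappa_0,\dots,\kappa_n\in\mathcal P$ such that
\begin{equation}\label{phi}
\kappa(z)=\kappa_0+\sum_{i=1}^nz_i\kappa_i,\quad \varphi(z)=\Psi(\kappa(z))\quad\text{satisfy}\quad \varphi(0)=0,\quad \varphi'(0)=\mathrm{Id}.
\end{equation}
Fix $\eta\in(0,1)$ such that $|\varphi(z)-z|\le\eta/4$ on $\sB=\{|z|\le\eta\}$. By Brouwer's theorem, every continuous $G:\sB\to\R^n$ satisfies
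\begin{equation}\label{brouwer}
\sup_{\sB}|G(z)-z|\le\eta/2\quad\Longrightarrow\quad G(\sB)\supset\tfrac12\sB .
\end{equation}
Applying this to $\varphi$, and using dilations and \eqref{rough}, we recover the comparison $c\cc u\le d(u)\le C\cc u$ of \cite{BFO}.

\section{Controlling distance}

\subsection{Concatenation when $H\le1/2$}
We shall concatenate paths using the clock $F$ instead of ordinary time. The cost of doing so is governed by a quadratic form whose kernel changes sign. We first show that this form is nonnegative.

Fix $0<b\le1/2$. For a continuous function $g$ and $s<t$, set
\[
K[g](s,t)=\frac1{(t-s)^{1+b}}\Big(g(s)+g(t)-\frac{1+b}{t-s}\int_s^tg\Big).
\]

\begin{lemma}\label{lem:positive}
Let $\psi(t)=\dfrac{t^b(1-(1-t)^b)}{t^b+(1-t)^b}$. For every $\sigma\in(0,1)$ and every real step function $f$,
\[
\iint_{0<s<t<\sigma}(f(t)-f(s))^2K[\psi'](s,t)\,ds\,dt\ge0 .
\]
\end{lemma}

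\begin{proof}
\emph{Step 1: decomposition of $\psi'$.} Put $y=1-t$, $S=t^b+y^b$ and
\[
\vartheta=\frac{1-y^b}t=b\int_0^1(1-rt)^{b-1}dr .
\]
Differentiation gives $\psi'(t)=t^b\omega(t)$, where
\[
\omega=\frac{b}{y^{1-b}S}\Big(1+\frac\vartheta S\Big).
\]
The functions $y^{b-1}$, $1/S$ and $\vartheta$ are log-convex, so $\omega$ is convex on $[0,1)$. Let $\omega_*$ be its minimum. With $x=t/y$,
\[
y^{1-b}S=\frac{1+x^b}{1+x}\le1+\max_{x\ge0}(x^b-x)=1+(1-b)b^{b/(1-b)}\le1+(1-b)^2,
\]
because $b^b\le(1-b)^{1-b}$ for $b\le1/2$. Since $\vartheta\ge b$, $S\le2$ and $\omega(0)=b(1+b)$, we get
\[
\frac{\omega(0)}{\omega_*}\le\frac{(1+b)(1+(1-b)^2)}{1+b/2}=\frac{2-b^2+b^3}{1+b/2}\le2-b .
\]
By convexity there are positive measures $\pi_\pm$ such that
\begin{equation}\label{decomp}
\begin{gathered}
\omega(t)=\omega_*+\int(t-c)_+\,\pi_+(dc)+\int(c-t)_+\,\pi_-(dc),\\
\int c\,\pi_-(dc)=\omega(0)-\omega_*\le(1-b)\omega_* .
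\end{gathered}
\end{equation}

\emph{Step 2: pointwise bounds.} We treat the three terms of \eqref{decomp} in turn. With $x=s/t$,
\[
K[t^b](s,t)=s^bt^{-1-b}\frac{1-x^{1-b}}{(1-x)^{2+b}}\ge\Big(1-\frac b2\Big)s^bt^{-1-b}.
\]
Here we used $x^{1-b}\le(1-2b)x+2b\sqrt x$ and $1-\sqrt x\ge\frac34(1-x)^2$.

The function $t^b(t-c)_+$ is convex and nonnegative. Its mean over $[s,t]$ is at most the average of its endpoint values, so $K[t^b(t-c)_+]\ge0$.

For the last term put $a=2+b$. We claim that
\begin{equation}\label{negative}
K[t^b(c-t)_+](s,t)\ge-\zeta_c(t),\qquad \zeta_c(t)=a^{-1}\min(1,c/t)^a .
\end{equation}
This is clear if $c\le s$. Otherwise let $r=\min(c,t)$. For $v\in[s,t]$ we have $v^b(c-v)_+=(c-r)v^b+v^b(r-v)_+$. The first summand has a nonnegative kernel. The kernel of the second is
\[
(t-s)^{-a}\big(s^bt(r-s)-(r^a-s^a)/a\big).
\]
By homogeneity we may take $t=1$, and we must show that
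\[
r^a\big(1-(1-s)^a\big)\le s^a+as^b(r-s)\qquad\text{for } s\le r\le1 .
\]
The left side is convex in $r$ and the right side is affine. The case $r=s$ is trivial. The case $r=1$ reads
\[
1\le s^a+(1-s)^a+as^b(1-s).
\]
If $s+\sqrt s\le1$, this follows from $(1-s)^a\ge1-as$ and $s^b(1-s)\ge s$. If $s+\sqrt s\ge1$, then
\[
s^b(2-s)\ge\sqrt s(2-s)=1+(1-\sqrt s)(s+\sqrt s-1)\ge1 .
\]
By convexity of $v^{1+b}$ we then have $1-s^a\le\frac a2(1-s)(1+s^{1+b})\le as^b(1-s)$. This proves \eqref{negative}.

Let $\zeta=\int\zeta_c\,\pi_-(dc)$, which is nonincreasing. Since $\int_0^\infty\zeta_c=c/(1+b)$, we have shown that
\begin{equation}\label{pointwise}
K[\psi'](s,t)\ge\omega_*\Big(1-\frac b2\Big)s^bt^{-1-b}-\zeta(t),\qquad \int_0^\infty\zeta\le\frac{1-b}{1+b}\,\omega_* .
\end{equation}

\emph{Step 3: a Hardy inequality.} For $\gamma\in\{0,b\}$, let
\[
f_\gamma(t)=f(t)-(1+\gamma)t^{-1-\gamma}\int_0^ts^\gamma f(s)\,ds .
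\]
Let $V(t)$ be the minimum of $\int_0^t(f(s)-c)^2s^\gamma ds$ over $c\in\R$. Then $V'=t^\gamma f_\gamma^2$, and
\[
\int_0^t(f(t)-f(s))^2s^\gamma ds=\frac{t^{1+\gamma}}{1+\gamma}f_\gamma(t)^2+V(t).
\]
We integrate this against $\zeta(t)$ when $\gamma=0$, and against $t^{-1-b}$ when $\gamma=b$. With double integrals over $0<s<t<\sigma$, this gives
\begin{align*}
J_0&:=\iint(f(t)-f(s))^2\zeta(t)=\int_0^\sigma f_0^2\Big(t\zeta(t)+\int_t^\sigma\zeta\Big)dt\le\int_0^\infty\zeta\cdot\int_0^\sigma f_0^2,\\
J_b&:=\iint(f(t)-f(s))^2s^bt^{-1-b}=\int_0^\sigma f_b^2\Big(\frac1{1+b}+\frac{1-(t/\sigma)^b}b\Big)dt .
\end{align*}
Put $A(t)=t^{-1}\int_0^tf_b$. Since $(f-f_b)'=(1+b)f_b/t$, integration by parts gives $f_0=f_b+bA$. By Cauchy--Schwarz, $A(t)^2\le2t^{-3/2}\int_0^tf_b^2\sqrt s\,ds$. Therefore
\[
\int_0^\sigma A^2\le4\int_0^\sigma f_b^2\big(1-\sqrt{t/\sigma}\big)dt\le\frac2b\int_0^\sigma f_b^2\big(1-(t/\sigma)^b\big)dt .
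\]
Together with $f_0^2\le\big(1+\frac{2b^2}{1+b}\big)\big(f_b^2+\frac{1+b}2A^2\big)$, this yields $\int_0^\sigma f_0^2\le(1+b+2b^2)J_b$. By \eqref{pointwise}, the integral in the lemma is at least
\[
\omega_*J_b\Big(1-\frac b2-\frac{(1-b)(1+b+2b^2)}{1+b}\Big)=\omega_*J_b\,\frac{b(1-3b+4b^2)}{2(1+b)}\ge0.\qedhere
\]
\end{proof}

For $\alpha\in(0,1]$ let $T_\alpha=F^{-1}(\alpha F)$ and $\tilde T_\alpha(t)=1-T_\alpha(1-t)$. For $\alpha<1$, the maps $T_\alpha$ and $\tilde T_{1-\alpha}$ send $[0,1]$ onto $[0,F^{-1}(\alpha)]$ and $[F^{-1}(\alpha),1]$ respectively. Let $h\sqcup_\alpha k$ be the path equal to $h\circ T_\alpha^{-1}$ on the first interval and to $h_1+k\circ\tilde T_{1-\alpha}^{-1}$ on the second.

\begin{proposition}\label{prop:concat}
If $H\le1/2$, then for all $h,k\in\bch$ and $\alpha\in(0,1)$,
\[
\|h\sqcup_\alpha k\|^2\le\frac{\|h\|^2}\alpha+\frac{\|k\|^2}{1-\alpha}.
\]
\end{proposition}

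\begin{proof}
We have $\int f\cdot d(h\sqcup_\alpha k)=\int f\circ T_\alpha\cdot dh+\int f\circ\tilde T_{1-\alpha}\cdot dk$. By \eqref{dual} and Cauchy--Schwarz, it suffices to prove that
\begin{equation}\label{super}
\alpha\,\cE(f\circ T_\alpha)+(1-\alpha)\,\cE(f\circ\tilde T_{1-\alpha})\le\cE(f)
\end{equation}
for real step functions $f$. The first term of \eqref{form} contributes equally to both sides, which settles the case $H=1/2$.

Let $b=1-2H\in(0,1/2)$ and $g=f\circ T_\alpha$. For $\lambda\in[\alpha,1]$ define
\[
\Theta(\lambda)=\frac1\lambda\iint_{0<s<t<1}(g(t)-g(s))^2\frac{T_\lambda'(s)T_\lambda'(t)}{(T_\lambda(t)-T_\lambda(s))^{1+b}}\,ds\,dt .
\]
This is a continuous function of $\lambda$, since $g$ is a step function. We have $\lambda\partial_\lambda T_\lambda=\xi\circ T_\lambda$ with $\xi=F/F'$, and a direct computation gives $(1-b)\xi(t)=t-\psi(t)$. In particular $\xi$ is $C^1$ on $[0,1)$, so we may differentiate under the integral for $\lambda<1$. In the variables $\bar s=T_\lambda(s)$ and $\bar t=T_\lambda(t)$, the operator $\lambda\partial_\lambda$ multiplies the integrand, including the factor $1/\lambda$, by
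\[
-1+\xi'(\bar s)+\xi'(\bar t)-(1+b)\frac{\xi(\bar t)-\xi(\bar s)}{\bar t-\bar s}=-\frac{(\bar t-\bar s)^{1+b}}{1-b}K[\psi'](\bar s,\bar t).
\]
Lemma \ref{lem:positive}, applied to $g\circ T_\lambda^{-1}$ with $\sigma=T_\lambda(1)$, shows that $\Theta'\le0$. The resulting inequality $\alpha\Theta(1)\le\alpha\Theta(\alpha)$ is
\[
\alpha\iint_{0<s<t<1}\frac{(g(t)-g(s))^2}{(t-s)^{1+b}}\le\iint_{0<s<t<F^{-1}(\alpha)}\frac{(f(t)-f(s))^2}{(t-s)^{1+b}} .
\]
Adding the mirror image of this inequality on $[F^{-1}(\alpha),1]$ proves \eqref{super}.
\end{proof}

\subsection{Inserting a short path}
We return to the full range $H\in(1/4,1)$.

\begin{lemma}\label{lem:insert}
Let $\|h\|\le R$ and $0<r\le1/2$. There are a time $\sigma\in[0,1]$ and an affine map $k\mapsto h^{r,k}$ from $\mathcal P$ to $\bch$ such that $h^{r,k}$ is a reparametrization of $h|_{[0,\sigma]}\sqcup rk\sqcup h|_{[\sigma,1]}$, and
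\[
\|h^{r,k}\|^2\le\|h\|^2+C_R\,r^\beta(1+|k|^2).
\]
\end{lemma}

\begin{proof}
If $H\le1/2$, take $\sigma=1$ and $h^{r,k}=h\sqcup_{1-r}(rk)$, and apply Proposition \ref{prop:concat}.

If $H>1/2$, let $\phi$ attain the minimum in \eqref{gagliardo}. With $J=[\sigma,\sigma+r]$, define
\[
\tilde\phi(t)=\begin{cases}\phi(t),&t<\sigma,\\ \dot k((t-\sigma)/r),&t\in J,\\ \phi(t-r),&t>\sigma+r.\end{cases}
\]
In $[\tilde\phi]^2$, pairs of points outside $J$ contribute at most $[\phi]^2$, because their distances have not decreased. Pairs inside $J$ contribute at most $Cr^{2-2H}|k|^2$. The remaining pairs contribute at most
\[
C\int_\R\big(|k|^2+|\phi(\sigma+v)|^2\big)\varpi(v)\,dv,\qquad \varpi(v)=\int_0^r(|v|+\tau)^{-2H}d\tau,
\]
and $\int_\R\varpi=Cr^{2-2H}$. By the H\"older and Sobolev inequalities, $\int_0^1|\phi(\sigma+v)|^2d\sigma\le CR^2$ for every $v$. Averaging over $\sigma$, we find a $\sigma$, independent of $k$, such that
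\[
[\tilde\phi]^2\le[\phi]^2+C_Rr^{2-2H}(1+|k|^2).
\]
Set $h^{r,k}_t=\int_0^{(1+r)t}\tilde\phi$. Then \eqref{gagliardo} gives $\|h^{r,k}\|^2\le c_H(1+r)^{2H}[\tilde\phi]^2$, and the result follows.
\end{proof}

In the notation of the lemma and of \eqref{phi},
\begin{equation}\label{conj}
\Psi(h^{r,\kappa(z)})=a\star\Delta_r\varphi(z)\star a',\qquad a\star a'=\Psi(h),\qquad |a|+|a'|\le C_R,
\end{equation}
where $a=\Psi(h|_{[0,\sigma]})$ and $a'=\Psi(h|_{[\sigma,1]})$.

\begin{proposition}\label{prop:holder}
We have $d_R=d$. Moreover, for every $L>0$,
\[
|d(u)^2-d(v)^2|\le C_L|u-v|^\theta\qquad\text{whenever } |u|,|v|\le L .
\]
\end{proposition}

\begin{proof}
Let $\Psi(h)=u$. By \eqref{conj}, the control $h^{r,\kappa_0}$ also has endpoint $u$, and $\Psi$ is a submersion there. Letting $r\downarrow0$ gives $d_R(u)\le\|h\|$. Hence $d_R=d$.

For the second assertion we may assume that $|u-v|$ is small and that $\|h\|\le d(u)+1$. Take $r=K|u-v|^{1/N}$. The point $y=a^{-1}\star v\star a'^{-1}$ satisfies $|y|\le C_L|u-v|$. Hence $|\Delta_{1/r}y|\le C_LK^{-N}\le\eta/2$ for a suitable $K$. By \eqref{brouwer}, $\Delta_{1/r}y=\varphi(z)$ for some $z\in\sB$. Then $h^{r,\kappa(z)}$ has endpoint $v$, so $d(v)^2\le\|h\|^2+C_Lr^\beta$. Take the infimum over $h$, and exchange $u$ and $v$.
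\end{proof}

\subsection{The triangle inequality}

\begin{theorem}\label{th:metric}
If $H\le1/2$, then $d(u^{-1}\star v)$ is a distance on $\G$, and $d\le\cc\cdot$. If $H>1/2$, it does not satisfy the triangle inequality.
\end{theorem}

\begin{proof}
Symmetry follows from time reversal, and $d$ vanishes only at $0$. If $H\le1/2$, Proposition \ref{prop:concat} with $\alpha=\|h\|/(\|h\|+\|k\|)$ gives $d(u\star v)\le d(u)+d(v)$.

For any $H$ we have $d(v)=|v|$ on $\cV_1$, since $|h_1|\le\|h\|$ and $\|Fv\|=|v|$. Thus, if the triangle inequality holds, $d(\Psi(h))$ is at most the length of $h$ for every polygonal $h$. By continuity of $d$, this implies $d\le\cc\cdot$.

Now let $H>1/2$ and $u\in\cV_2\setminus\{0\}$. Let $\Psi(h)=u$, so that $h_1=0$. Choose a measurable $f$ with $|f|=1$ and $f\cdot\dot h=|\dot h|$, and set $e=\int_0^1f$ and $V=\int_0^1|f-e|^2$. Formulas \eqref{dual} and \eqref{form} extend to bounded measurable functions in this range of $H$. They give
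\[
\cE(f)\le1-H(2H-1)V,\qquad \cE(f-e)\le2V .
\]
Both $\int f\cdot dh$ and $\int(f-e)\cdot dh$ equal the length of $h$. Therefore
\[
\cc u^2\le\min\big(1-H(2H-1)V,\,2V\big)\|h\|^2\le\frac{2}{2+H(2H-1)}\|h\|^2 .
\]
It follows that $d(u)>\cc u$, so the triangle inequality fails.
\end{proof}

\section{Upper bound of the density}

Passing from a probability to a density through H\"older's inequality normally spoils the constant in the exponent. To avoid this we let the H\"older exponent depend on the point. This requires control of the growth of the negative moments of the Malliavin matrix $\gamma$ of $U$.

\begin{lemma}\label{lem:det}
For all $q\ge1$, we have $\|(\det\gamma)^{-1}\|_{L^q}\le Cq^C$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $M\ge2$ equal intervals $I_1,\dots,I_M$. Let $\kappa_i^j$ be the path that runs through $\kappa_i$ during $I_j$ and is at rest otherwise. Then $\|\kappa^j_i\|\le CM$. Define
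\[
P_j(w)=\det\partial_z\Psi\Big(w+\sum_{i=1}^nz_i\kappa_i^j\Big)\Big|_{z=0}=\det\big(\langle\mathbf DU^l,\kappa_i^j\rangle\big)_{1\le l,i\le n}.
\]
The Cauchy--Schwarz inequality in $\Lambda^n\bch$ and Hadamard's inequality give
\begin{equation}\label{gram}
\det\gamma\ge cM^{-2n}\max_jP_j^2 .
\end{equation}

Write $\Psi$ as the product of the contributions of the times before, in and after $I_j$. Only the middle factor depends on $z$, and translations have Jacobian determinant one. Hence $P_j$ depends only on the increments of the rough path inside $I_j$. By homogeneity, with $e=\nu-n\ge1$,
\[
P_j(w+\lambda\kappa_0^j)=\lambda^eP_j(\lambda^{-1}w+\kappa^j_0),\qquad P_j(\kappa_0^j)=\det\varphi'(0)=1 .
\]
So $P_j(w+\sum_l\lambda_l\kappa^l_0)$ is a monic polynomial of degree $e$ in $\lambda_j$ alone. The set of real $\lambda_j$ where its modulus is at most $\delta$ has measure at most $2e\delta^{1/e}$.

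Now decompose $B=B'+\sum_l\lambda_l\kappa_0^l$, where $(\lambda_l)$ is a Gaussian vector independent of $B'$. Its covariance is the inverse of the Gram matrix of the $\kappa_0^l$. By Hadamard's inequality its density is at most $(CM)^M$. Conditioning on $B'$, we obtain
\[
\Pb\big(\max_j|P_j|\le\delta\big)\le(CM\delta^{1/e})^M .
\]
By \eqref{gram}, the variable $Y=(\det\gamma)^{-1/(2e)}$ satisfies $\Pb(Y\ge x)\le(CM^{n+1}/x)^M$. Thus $\|Y\|_{L^{M/2}}\le CM^{n+1}$, and we take $M=\lceil4eq\rceil$.
\end{proof}

In particular $U$ is non-degenerate, so $p$ is smooth and bounded.

\begin{lemma}\label{lem:local}
For all $u\in\R^n$, $\rho\in(0,1]$ and $D\ge2$,
\[
p(u)\le CD^C\rho^{-n}\big(\Pb(|U-u|\le\rho)+e^{-D^2}\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to one near $u$ and supported in the ball of radius $\rho$ about $u$, with $|\partial^\alpha\chi|\le C\rho^{-|\alpha|}$ for $|\alpha|\le n$. Malliavin's integration by parts formula \cite[Section 2.1]{Nu} gives
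\[
p(u)=\E\big[\mathbf 1_{\{U>u\}}\,\mathsf H_n\circ\dots\circ\mathsf H_1(\chi(U))\big],\qquad \mathsf H_i(G)=\sum_j\delta\big(G(\gamma^{-1})_{ij}\mathbf DU^j\big),
\]
where $\delta$ is the divergence operator. Finite sums of Wiener chaoses form an algebra that is stable under $\delta\mathbf D$ and under $\langle\mathbf D\cdot,\mathbf D\cdot\rangle$. By induction, the weight in this formula equals
\[
(\det\gamma)^{-2n}\sum_{|\alpha|\le n}\partial^\alpha\chi(U)Z_\alpha,
\]
where the $Z_\alpha$ are fixed elements of that algebra. The weight vanishes when $|U-u|>\rho$. By hypercontractivity and Lemma \ref{lem:det}, its $L^q$ norm is at most $Cq^C\rho^{-n}$. Hence
\[
p(u)\le Cq^C\rho^{-n}\,\Pb(|U-u|\le\rho)^{1-1/q}.
\]
Take $q=D^2$ and use $x^{1-1/q}\le3(x+e^{-q})$ for $x\ge0$.
\end{proof}

\begin{proposition}\label{prop:upper}
With $D=d(u)$, we have $p(u)\le\exp\big(-\frac12D^2+C(1+D)^{2-\theta}\big)$.
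\end{proposition}

\begin{proof}
Since $p$ is bounded, we may assume that $D$ is large. Let $\eps=1/D$. Fix a compact set $A\subset\Omega_0$ with $\Pb(A)\ge1/2$ on which $\|\mathbf w\|$ is bounded. Suppose that $w\in A$, $\|h\|\le D$ and $|\Psi(w+h)-u|\le1$. Applying $\Delta_\eps$ and then \eqref{lip}, we get $|\Psi(\eps h)-\Delta_\eps u|\le C\eps$. Proposition \ref{prop:holder} now gives
\[
1=d(\Delta_\eps u)^2\le\eps^2\|h\|^2+C_1\eps^\theta .
\]
So the event $\{|U-u|\le1\}$ is disjoint from $A+\{h:\|h\|<R\}$, where $R^2=D^2-C_1D^{2-\theta}$. By Borell's isoperimetric inequality \cite[Section 4.3]{Bo}, its probability is at most $e^{-R^2/2}$. We conclude by Lemma \ref{lem:local} with $\rho=1$.
\end{proof}

\section{Lower bound of the density}

\begin{lemma}\label{lem:shift}
Let $z\mapsto h^z$ be an affine map from $\R^n$ to $\bch$, let $A\subset\Omega_0$ be an event, and let $O$ be a neighborhood of $u$. Suppose that for every $w\in A$ the map $\Phi_w(z)=\Psi(w+h^z)$ satisfies
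\[
\Phi_w(\sB)\supset O,\qquad \sup_\sB|\Phi_w|\le L,\qquad \sup_{z\in\sB}\big(\tfrac12\|h^z\|^2+\langle h^z,w\rangle\big)\le I .
\]
Then $p(u)\ge cL^{-n}e^{-I}\,\Pb(A)$.
\end{lemma}

\begin{proof}
Let $O'\subset O$ be a ball centered at $u$. For each $z\in\sB$, the Cameron--Martin theorem gives
\[
\Pb(U\in O')\ge e^{-I}\,\Pb\big(A\cap\{w:\Phi_w(z)\in O'\}\big).
\]
Since $\Phi_w$ is a polynomial of degree at most $N$, its Jacobian determinant is at most $CL^n$ in modulus on $\sB$. By the area formula, $\sB\cap\Phi_w^{-1}(O')$ has measure at least $cL^{-n}|O'|$ for $w\in A$. Integrating over $z$, we obtain $\Pb(U\in O')\ge cL^{-n}e^{-I}\Pb(A)|O'|$. Let $O'$ shrink to $u$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $H\in(1/4,1)$. For all $t>0$ and $u\in\G$,
\[
\Big|\log\big(t^{H\nu}p_t(u)\big)+\frac{d(u)^2}{2t^{2H}}\Big|\le C\Big(1+\frac{d(u)}{t^H}\Big)^{2-\theta}.
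\]
In particular, for every $\delta\in(0,1)$ there is a constant $C_\delta$ such that
\[
\frac{1}{C_\delta t^{H\nu}}\exp\Big(-\frac{(1+\delta)d(u)^2}{2t^{2H}}\Big)\le p_t(u)\le\frac{C_\delta}{t^{H\nu}}\exp\Big(-\frac{(1-\delta)d(u)^2}{2t^{2H}}\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{scaling} and Proposition \ref{prop:upper}, only the lower bound at $t=1$ remains. Let $D=d(u)$, $\eps=\min(\eps_0,1/D)$ and $r=K\eps^{1/N}$. The constant $K$ is chosen below, and $\eps_0\le1$ is then chosen so that $r\le1/2$.

Pick $h$ with $\Psi(h)=\Delta_\eps u$ and $\|h\|^2\le\eps^2D^2+\eps\le2$. Let $\tilde h^z=h^{r,\kappa(z)}$ be given by Lemma \ref{lem:insert}. For $z\in\sB$,
\[
\|\tilde h^z\|^2\le\eps^2D^2+\eps+Cr^\beta\le C .
\]
Since $\tilde h^z$ is affine in $z$, there is a constant $R$, independent of $u$ and $K$, such that the event
\[
A=\Omega_0\cap\Big\{\|\mathbf B\|\le R,\ \sup_{z\in\sB}|\langle\tilde h^z,B\rangle|\le R\Big\}
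\]
has probability at least $1/2$. For $w\in A$, and with $a,a'$ as in \eqref{conj}, put
\[
G_w(z)=\Delta_{1/r}\big(a^{-1}\star\Psi(\eps w+\tilde h^z)\star a'^{-1}\big).
\]
By \eqref{lip} and \eqref{conj}, we have $|G_w-\varphi|\le C\eps r^{-N}=CK^{-N}$ on $\sB$, where $C$ does not depend on $K$. Fix $K$ so that this is at most $\eta/4$. Then $G_w(\sB)\supset\frac12\sB$ by \eqref{brouwer}.

Set $h^z=\tilde h^z/\eps$, so that $\Psi(w+h^z)=\Delta_{1/\eps}(a\star\Delta_rG_w(z)\star a')$. Lemma \ref{lem:shift} applies with
\[
O=\Delta_{1/\eps}\big(a\star\Delta_r(\tfrac12\sB)\star a'\big),\qquad L=C\eps^{-N},\qquad I=\tfrac12D^2+C\eps^{\theta-2}+C\eps^{-1}.
\]
Since $\eps^{-1}\le C(1+D)$ and $\theta\le1$, the lower bound follows.
\end{proof}

\section{Varadhan estimate}

\subsection{The Varadhan limit}
The next statement follows at once from Theorem \ref{th:main}, Proposition \ref{prop:holder} and \eqref{scaling}.

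\begin{theorem}\label{th:var}
As $\eps\downarrow0$, uniformly for $u$ in compact subsets of $\G$,
\[
\eps^2\log p^\eps(u)=-\tfrac12d(u)^2+O(\eps^\theta)=-\tfrac12d_R(u)^2+O(\eps^\theta).
\]
\end{theorem}

The limit also holds without any group structure.

\begin{corollary}\label{cor:general}
Let $V_1,\dots,V_m$ be $C_b^\infty$ vector fields on $\R^n$ satisfying the uniform H\"ormander condition. Let $p^\eps(x,\cdot)$ be the density at time one of the solution of $dY=\eps\sum_iV_i(Y)dB^i$ with $Y_0=x$. Let $d(x,y)$ and $d_R(x,y)$ be the associated controlling distances. Then $d=d_R$ and
\[
\lim_{\eps\downarrow0}\eps^2\log p^\eps(x,y)=-\tfrac12d(x,y)^2 .
\]
If $H\le1/2$, then $d$ is symmetric and satisfies the triangle inequality.
\end{corollary}

\begin{proof}
Let $h$ steer $x$ to $y$, and apply Lemma \ref{lem:insert}. At the point reached at time $\sigma$, take an $n$-segment control at which the endpoint map is a submersion, and follow it by its reversal. We may choose it so small that the resulting path is $rk$ with $k\in\mathcal P$ and $|k|\le1$. The remaining flow is a diffeomorphism. So $h^{r,k}$ steers $x$ to $y$, and the endpoint map is a submersion at $h^{r,k}$. Letting $r\downarrow0$ gives $d_R=d$. The limit then follows from the inequalities \eqref{oldvar}, which are proved in this setting in \cite{BOZ}. The last assertion follows from time reversal and Proposition \ref{prop:concat}.
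\end{proof}

\subsection{The error term in step two}
Let $N=2$. Then $\Psi(h)=(h_1,Q(h))$, where $Q(h)=\frac12\int_0^1[h,dh]\in\cV_2$. Let $Q(h,k)$ be the associated symmetric bilinear map. We have
\[
Q(B+h)=Q(B)+2Q(B,h)+Q(h).
\]
The first two terms on the right are centered. So $Q(B)$ lies in the second chaos and its kernel is $Q$, which is therefore Hilbert--Schmidt on $\bch$. The components of $Q(B,h)$ are Wiener integrals with variance at most $C\|h\|^2$.

\begin{lemma}\label{lem:loops}
Let $J\subset[0,1]$ be an interval, $h\in\bch$ and $Z\in\cV_2$. There is a polygonal path $k$, vanishing outside the interior of $J$, such that
\[
Q(k)=Z,\qquad Q(h,k)=0,\qquad\langle h,k\rangle=0,\qquad\|k\|^2\le C_J|Z| .
\]
Consequently there is a constant $C_0$ such that $d(x,z+Z)^2\le d(x,z)^2+C_0|Z|$ for all $x\in\cV_1$ and $z,Z\in\cV_2$.
\end{lemma}

\begin{proof}
Divide $J$ into $n$ equal intervals. By \eqref{phi} and dilation, the $j$-th interval carries a polygonal loop $k_j$ with $Q(k_j)=Z$ and $\|k_j\|^2\le C_J|Z|$. Since $Q(k_i,k_j)=0$ for $i\ne j$, every combination $k=\sum c_jk_j$ with $\sum c_j^2=1$ has $Q(k)=Z$. The two orthogonality conditions amount to $1+\dim\cV_2<n$ linear equations in $(c_j)$, so they can be satisfied. For the last assertion, note that $\Psi(h+k)=\Psi(h)+(0,Z)$ and $\|h+k\|^2=\|h\|^2+\|k\|^2$.
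\end{proof}

\begin{theorem}\label{th:two}
If $N=2$, then for all $t>0$ and $u\in\G$,
\[
\Big|\log\big(t^{H\nu}p_t(u)\big)+\frac{d(u)^2}{2t^{2H}}\Big|\le C\log\Big(2+\frac{d(u)}{t^H}\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{scaling} and Theorem \ref{th:main}, we may assume that $t=1$ and that $D=d(u)$ is large.

\medskip
\noindent\emph{Upper bound.} Write $u=(x,z)$. Fix a finite-dimensional subspace $E\subset\bch$ that contains the paths $Fv$, $v\in\R^m$, and is such that $|Q(k)|\le\|k\|^2/(2C_0)$ on $E^\perp$. This is possible because $Q$ is Hilbert--Schmidt. Every $k\in E^\perp$ has $k_1=0$. Decompose $B=e+B'$, where $e$ is a standard Gaussian vector in $E$ independent of $B'$. Then $B_1$ is the endpoint $e(1)$ of $e$.

Let $\lambda\in\cV_2$ with $|\lambda|\le C_0$. On $E^\perp$, the form $\lambda\cdot Q$ has operator norm at most $1/2$ and bounded Hilbert--Schmidt norm. Diagonalizing it and computing the Gaussian integral, we obtain
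\[
\E\big[e^{\frac12\lambda\cdot Q(B)}\,\big|\,e\big]\le C\exp\Big(\tfrac12\sup_{k\in E^\perp}\big(\lambda\cdot Q(e+k)-\|k\|^2\big)\Big).
\]
Chebyshev's inequality then gives $\Pb(|Q(B)-z|\le1\mid e)\le Ce^{-I(e)/2}$, where
\[
I(e)=\sup_{|\lambda|\le C_0}\ \inf_{k\in E^\perp}\Big(\|k\|^2+\lambda\cdot\big(z-Q(e+k)\big)\Big).
\]
The expression in parentheses is affine in $\lambda$, and is convex and continuous in $k$. Since $\lambda$ ranges over a compact convex set, the minimax theorem applies. With Lemma \ref{lem:loops} it yields
\[
I(e)=\inf_{k\in E^\perp}\big(\|k\|^2+C_0|z-Q(e+k)|\big)\ge d(e(1),z)^2-\|e\|^2 .
\]
Let $\rho=D^{-2/\theta}$. If $|e(1)-x|\le\rho$, then Proposition \ref{prop:holder}, applied after the dilation $\Delta_{1/D}$, gives $d(e(1),z)^2\ge D^2-C$. The factor $\exp(\|e\|^2/2)$ cancels the Gaussian density of $e$, so
\[
\Pb(|U-u|\le\rho)\le\Pb(\|e\|>2D)+Ce^{-D^2/2}\,\mathrm{vol}\{\|e\|\le2D\}\le CD^Ce^{-D^2/2}.
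\]
The upper bound follows from Lemma \ref{lem:local}.

\medskip
\noindent\emph{Lower bound.} Pick $h$ with $\Psi(h)=u$ and $\|h\|^2\le D^2+1$. Let $(Z_i)$ be an orthonormal basis of $\cV_2$. Lemma \ref{lem:loops} provides loops $k_i^\pm$ on fixed disjoint intervals, of bounded norm and orthogonal to $h$ in both senses, with $Q(k_i^\pm)=\pm Z_i/4$. For $s=\sum s_iZ_i$, the loop
\[
k^s=\sum_i\big((1+s_i)k_i^++(1-s_i)k_i^-\big)
\]
satisfies $Q(k^s)=s$. Let $\Lambda=K\sqrt{\log D}$ and $R=K'\Lambda$, with constants $K,K'\ge1$ to be chosen. For $(v,s)\in\sB$ set
\[
h^{(v,s)}=h+D^{-1}Fv+Rk^s .
\]
Let $A\subset\Omega_0$ be the event defined by the conditions
\begin{gather*}
|B_1|\le\frac\eta{4D},\qquad|\langle h,B\rangle|\le1,\qquad|Q(B,h)|\le1,\\
\|\mathbf B\|\le\Lambda,\qquad\max_{i,\pm}|\langle k_i^\pm,B\rangle|\le\Lambda .
\end{gather*}
The first line holds whenever the projection of $B$ on a certain subspace of dimension at most $n+1$ has norm at most $c/D$. This has probability at least $cD^{-n-1}$. The second line fails with probability at most $CD^{-cK^2}$. Hence $\Pb(A)\ge cD^{-n-1}$ for a suitable $K$.

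Young's estimate gives $|Q(w,k)|\le C\|\mathbf w\|\|k\|$. Expanding $Q$, we find that for $w\in A$
\[
\Psi(w+h^{(v,s)})-u=\big(w_1+v/D,\ R^2s+\mathrm{err}\big),\qquad|\mathrm{err}|\le C\Lambda R .
\]
Choose $K'$ so that $|\mathrm{err}|\le\eta R^2/4$. By \eqref{brouwer}, the image of $\sB$ under $(v,s)\mapsto\Psi(w+h^{(v,s)})$ contains the set $O=u+\{(v/D,R^2s):(v,s)\in\frac12\sB\}$. Since $\langle h,k^s\rangle=0$, we also have
\[
\tfrac12\|h^{(v,s)}\|^2+\langle h^{(v,s)},w\rangle\le\tfrac12D^2+CR^2\le\tfrac12D^2+C\log D .
\]
Lemma \ref{lem:shift} with $L=CD^2$ completes the proof.
\end{proof}

\subsection{The error term in higher step}
Along a horizontal line, the coordinate $\int(B^2)^2dB^1$ has to vanish although its integrand is nonnegative and $B^1$ has a strong positive drift. This has a stretched exponential cost. A related sign obstruction causes the on-diagonal decay studied in \cite{BL}.

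\begin{lemma}\label{lem:good}
Let $y$ be a real fractional Brownian motion and put $M=\int_0^1y^2d\mu$. For $T\ge1$, with probability at least $1-Ce^{-cT}$,
\[
M\ge cT^{-2H}\qquad\text{and}\qquad\cE(y^2)\le C_1T^{2-2H}M^2 .
\]
\end{lemma}

\begin{proof}
The small ball estimate $\Pb(\int_0^1y^2dt\le\delta)\le C\exp(-c\delta^{-1/(2H)})$ of \cite{Br} gives the first inequality with the required probability. By scaling and Fernique's theorem, outside an event of probability $CTe^{-cT}$ we also have $|y_t-y_s|\le T^{1/2-H}$ whenever $|t-s|\le1/T$. Averaging over intervals of length $1/T$, we get
\[
\|y\|_\infty^2\le2T\int_0^1y^2dt+2T^{1-2H}\le CTM .
\]
If $H=1/2$, then $\cE(y^2)\le\|y\|_\infty^2M$ and we are done. If $H>1/2$, splitting the integral at $|t-s|=1/T$ gives
\begin{align*}
\cE(y^2)&\le CM\sup_t\int_0^1y_s^2|t-s|^{2H-2}ds\\
&\le CM\big(T^{1-2H}\|y\|_\infty^2+T^{2-2H}M\big)\le CT^{2-2H}M^2 .
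\end{align*}

Let $H<1/2$. Define a seminorm $S$ by
\[
S(y)^2=\iint_{0<t-s<1/T}(y_t-y_s)^2(t-s)^{2H-2}ds\,dt .
\]
Since $H>1/4$, we have $\E S(y)^2\le CT^{1-4H}$. The spectral formula gives $\cE(g*\mathbf 1_{[0,\tau]})\le C\tau^{1+2H}\|g\|_{L^2}^2$. By duality,
\[
\int_0^{1-\tau}(h_{t+\tau}-h_t)^2dt\le C\tau^{1+2H}\|h\|^2,\qquad\text{so}\qquad S(h)^2\le CT^{-4H}\|h\|^2 .
\]
Gaussian concentration now shows that $S(y)^2\le CT^{1-4H}$ outside an event of probability $e^{-cT}$. Splitting the double integral in \eqref{form} at $t-s=1/T$, we get
\[
\cE(y)\le M+CT^{1-4H}+CT^{1-2H}M\le CT^{1-2H}M .
\]
Finally, \eqref{form} gives $\cE(y^2)\le4\|y\|_\infty^2\cE(y)\le CT^{2-2H}M^2$.
\end{proof}

\begin{theorem}\label{th:three}
Let $\G=\G_N(\R^m)$ with $N\ge3$ and $m\ge2$, and let $e_1$ be the first basis vector of $\cV_1$. Then $d(De_1)=D$ and, for all large $D$,
\[
p(De_1)\le\exp\big(-\tfrac12D^2-cD^{2/(3-2H)}\big).
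\]
In particular, the conclusion of Theorem \ref{th:two} fails on these groups for every $H\in(1/4,1)$.
\end{theorem}

\begin{proof}
The value of $d$ on $\cV_1$ was computed in the proof of Theorem \ref{th:metric}. Let $y=B^2$ be the second component of $B$, and let $Z=\int_0^1y^2dB^1$. This is twice a third-level coordinate of the signature $\exp(U)$. So $Z$ is a polynomial of degree at most three in $U$, and it vanishes at $U=De_1$. On the event $\{|U-De_1|\le D^{-8}\}$ we therefore have
\begin{equation}\label{event}
B^1_1\ge D-D^{-8},\qquad|Z|\le CD^{-6}.
\end{equation}
Given $y$, the variable $Z$ is the Wiener integral of $y^2$ against $B^1$. Thus $(B_1^1,Z)$ is conditionally a centered Gaussian vector, with variances $1$ and $\cE(y^2)$ and with covariance $M=\int y^2d\mu$.

Let $T=D^{2/(3-2H)}$, so that $D^2T^{2H-2}=T$ and $T\le D^2$. Suppose that $y$ satisfies the conclusions of Lemma \ref{lem:good}, and put
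\[
\lambda=(C_1T^{2-2H}M)^{-1}\le CT^{4H-2}\le CD^4 .
\]
Then \eqref{event} implies $B^1_1-\lambda Z\ge D-CD^{-2}$. The conditional variance of $B^1_1-\lambda Z$ is
\[
1-2\lambda M+\lambda^2\cE(y^2)\le1-C_1^{-1}T^{2H-2}.
\]
Hence the conditional probability of \eqref{event} is at most $Ce^{-D^2/2-cT}$.

The remaining paths $y$ have probability at most $Ce^{-cT}$. For them we use only the first inequality in \eqref{event}, which is independent of $y$ and has probability at most $Ce^{-D^2/2}$. Altogether,
\[
\Pb(|U-De_1|\le D^{-8})\le Ce^{-D^2/2-cT}.
\]
Lemma \ref{lem:local} with $\rho=D^{-8}$ gives the result, after decreasing $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{BFO} F. Baudoin, Q. Feng and C. Ouyang, Density of the signature process of fBm, \emph{Trans. Amer. Math. Soc.} 373 (2020), 8583--8610; arXiv:1904.09384.

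\bibitem{BOZ} F. Baudoin, C. Ouyang and X. Zhang, Varadhan estimates for rough differential equations driven by fractional Brownian motions, \emph{Stochastic Process. Appl.} 125 (2015), 634--652.

\bibitem{BL} G. Ben Arous and R. L\'eandre, D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale (II), \emph{Probab. Theory Related Fields} 90 (1991), 377--402.

\bibitem{BKT} M. Besal\'u, A. Kohatsu-Higa and S. Tindel, Gaussian-type lower bounds for the density of solutions of SDEs driven by fractional Brownian motions, \emph{Ann. Probab.} 44 (2016), 399--443.

\bibitem{Bo} V. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{Br} J. Bronski, Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions, \emph{J. Theoret. Probab.} 16 (2003), 87--100.

\bibitem{El} N. Eldredge, Precise estimates for the subelliptic heat kernel on H-type groups, \emph{J. Math. Pures Appl.} 92 (2009), 52--85.

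\bibitem{FO} P. Friz and H. Oberhauser, A generalized Fernique theorem and applications, \emph{Proc. Amer. Math. Soc.} 138 (2010), 3679--3688.

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GOT} X. Geng, C. Ouyang and S. Tindel, Precise local estimates for differential equations driven by fractional Brownian motion: hypoelliptic case, \emph{Ann. Probab.} 50 (2022), 649--687.

\bibitem{GW} X. Geng and S. Wang, Hitting probabilities for hypoelliptic differential equations driven by fractional Brownian motion, arXiv:2512.07202.

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, Part III, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987), 391--442.

\bibitem{Le} R. L\'eandre, Minoration en temps petit de la densit\'e d'une diffusion d\'eg\'en\'er\'ee, \emph{J. Funct. Anal.} 74 (1987), 399--414.

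\bibitem{LMZ} H.-Q. Li, S.-C. Mao and Y. Zhang, Heat kernel asymptotics on the free step-two Carnot group with 3 generators, arXiv:2312.15168.

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, second edition, Springer, 2006.

\bibitem{Si} A. Sikora, Sharp pointwise estimates on heat kernels, \emph{Quart. J. Math. Oxford} 47 (1996), 371--382.

\bibitem{Va} N. Varopoulos, Small time Gaussian estimates of heat diffusion kernels II: the theory of large deviations, \emph{J. Funct. Anal.} 93 (1990), 1--33.

\end{thebibliography}

\end{document}
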